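\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\type}{type}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{The Sixth Moment of Random Determinants\\ with Exchangeable Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a closed form for $\E\det(MM^T)^3$ when $M$ is a $p\times n$ matrix with independent rows, each having exchangeable coordinates with finite sixth moments. The matrix may be rectangular, its entries may have any mean and may be dependent within a row, and different rows may have different laws. The same formula covers the regular bipartite configuration model. We also find the eighth moment for a class of rows that includes independent identically distributed entries of mean zero, and we give asymptotics for the sixth moment that are uniform in $p$.
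\end{abstract}

\section{Introduction}
Exact formulas for the moments of a random determinant date from the 1950s. For square matrices with independent identically distributed (i.i.d.) entries, Nyquist, Rice, and Riordan \cite{NRR} found the fourth moment when the mean is zero, and Beck \cite{B4} removed the condition on the mean. Beck, Lv, and Potechin found the sixth moment for mean zero \cite{BLP} and later shortened the proof \cite{BLP25}. Beck \cite{Thesis} allowed any mean provided that the third central moment vanishes. The strongest closed form we know of is the recent one in \cite{BLP26}, which covers square matrices with arbitrary i.i.d.\ entries and is proved with a computer enumeration.

For a $p\times n$ matrix $M$, the role of the $k$-th moment is played by $\E\det(MM^T)^{k/2}$. Dembo \cite{Dembo} computed it for $k=4$ and symmetric i.i.d.\ entries. Beck \cite{B4} extended this to all laws and raised the case $k=6$ in his final remarks.

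We settle the case $k=6$ for all $p\le n$ and all laws. We also drop the assumption that the entries are i.i.d. For example, our formula applies when each row of an arbitrary fixed matrix is shuffled independently and uniformly.

\subsection{The Sixth Moment for Independent Entries}
We write $[t^n]$ for coefficient extraction, and we put
\[
(a)_j=a(a-1)\cdots(a-j+1),\qquad \{a\}_j=a(a+2)\cdots(a+2j-2).
\]
For even $k$, the determinant of an $n\times n$ standard Gaussian matrix has $k$-th moment $N_k(n)=\prod_{i=1}^n\{i\}_{k/2}$. Let $P_n=N_6(n)=n!(n+2)!(n+4)!/48$.

The result of \cite{BLP} is the following. If the entries of the $n\times n$ matrix $M_n$ are i.i.d.\ with cumulants $\kappa_1=0$, $\kappa_2=1$, $\kappa_3,\dots,\kappa_6$, then
\begin{equation}\label{eq:BLP}
\sum_{n\ge0}\frac{t^n}{n!^2}\,\E\det(M_n)^6=\frac{(1+\kappa_3^2t)^{10}e^{\kappa_6t}}{(1-\kappa_4t)^{15}}\sum_{m\ge0}\frac{P_m}{m!^2}\left(\frac{t}{(1-\kappa_4t)^3}\right)^m .
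\end{equation}

\subsection{Our Results}
A random vector is \emph{exchangeable} if permuting its coordinates does not change its law. The \emph{type} of a set partition is the list of its block sizes.

\begin{definition}\label{def:weights}
A \emph{weight of order $k$} is a family $c=(c_\lambda)$ indexed by the integer partitions $\lambda$ of $k$. Let $v\in\mathbb R^n$ be exchangeable with finite $k$-th moments. Put $m_\lambda=\E[v_1^{\lambda_1}v_2^{\lambda_2}\cdots]$, with $m_\lambda=0$ if $\lambda$ has more than $n$ parts. The \emph{weight of $v$} is the unique solution of the triangular system
\[
m_{\type(P)}=\sum_{Q\text{ refines }P}c_{\type(Q)},
\]
where $P$ and $Q$ are set partitions of $[k]=\{1,\dots,k\}$.
\end{definition}

For i.i.d.\ coordinates, the moment--cumulant formula shows that this system is solved by $c_\lambda=\prod_i\kappa_{\lambda_i}$, as far as the partitions $P$ with at most $n$ blocks are concerned. Only these equations are used below, so in the i.i.d.\ case we always take this product as the weight. In particular, a standard Gaussian vector has the weight $g$ with $g_{2\cdots2}=1$ and all other entries $0$. We write $\one$ for the weight whose entries are all $1$.

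\begin{definition}\label{def:F}
Let $c,d$ be weights of order $6$, and let $t,z,\rho$ be formal variables. Put
\begin{gather*}
\beta=\frac{t}{1+c_{33}d_{33}t},\qquad \gamma=c_{321}d_{321}\beta,\qquad q_i=1-c_{42}d_{42}t-i\gamma z\quad(i=1,2,3),\\
\begin{aligned}
u_c(\rho)={}&c_{222}+c_{2211}\rho+\tfrac12c_{21111}\rho^2+\tfrac16c_{111111}\rho^3\\
&-d_{33}\beta\left(2c_{321}^2\rho+2c_{321}c_{3111}\rho^2+\tfrac53c_{3111}^2\rho^3\right),
\end{aligned}\\
\nu_c=\frac{c_{411}d_{42}t+c_{3111}d_{321}\beta z}{q_3},\qquad
U_c(\rho)=\frac{1}{\sqrt{1-2\nu_c\rho}}\;u_c\!\left(\frac{\rho}{1-2\nu_c\rho}\right).
\end{gather*}
Define $u_d,\nu_d,U_d$ by exchanging $c$ and $d$, and put
\[
h=c_6d_6t+c_{51}d_{51}tz+\tfrac12\left(c_{411}d_{411}t+q_3\nu_c\nu_d\right)z^2+\tfrac16c_{3111}d_{3111}\beta z^3.
\]
Let $(\tau_0,\tau_1,\tau_2,\tau_3)=(1,\frac1{10},\frac1{30},\frac1{20})$. Put $S_0=1$ and, for $m\ge1$,
\[
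S_m=\sum_{\substack{j,l\ge0\\ j+l\le3}}\frac{\tau_{j+l}}{l!}\,\frac{\{m+2j\}_l}{\{m\}_j}
\left(\frac{q_2^2z^2}{q_1}\right)^{j}\left(\frac{2\gamma^2z^2}{q_1q_3}\right)^{l}
\left([\rho^j]U_c^m\right)\left([\rho^j]U_d^m\right).
\]
Let $\cL$ be the linear map that replaces $z^i$ by $(6)_i$, which is $0$ for $i>6$. We define the formal power series
\[
F(c,d;t)=(1+c_{33}d_{33}t)^{10}\,\cL\left[\frac{e^{h}q_2^{7}}{q_1^{21}q_3}\sum_{m\ge0}\frac{P_m}{m!^2}\left(\frac{tq_2}{q_1^4}\right)^{m}S_m\right].
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $1\le p\le n$. Let $M$ be a real $p\times n$ matrix whose rows are independent exchangeable vectors with finite sixth moments and weights $c^1,\dots,c^p$. Then
\[
\E\det(MM^T)^3=\frac{n!\,(n-p)!}{P_{n-p}}\,[t^n\omega^{n-p}a_1\cdots a_p]\,F\Big(\omega g+\sum_{i=1}^pa_ic^i,\one;t\Big).
\]
If every row has the same weight $c$, then
\begin{equation}\label{eq:gram}
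\E\det(MM^T)^3=\frac{n!\,p!\,(n-p)!}{P_{n-p}}\,[t^n\omega^{n-p}]\,F(c+\omega g,\one;t).
\end{equation}
In particular, \eqref{eq:gram} holds for i.i.d.\ entries with $c_\lambda=\prod_i\kappa_{\lambda_i}$.
\end{theorem}

Call a weight \emph{singleton-free} if $c_\lambda=0$ whenever $\lambda$ has a part equal to $1$. This holds for i.i.d.\ coordinates of mean zero. It also holds for every exchangeable vector whose law is invariant under changing the sign of a coordinate.

\begin{remark}
If $c$ is singleton-free and $d=\one$, then $\gamma=\nu_c=0$, $h=c_6t$, and $S_m=c_{222}^m$. This recovers \eqref{eq:BLP}. For $p=n$ and arbitrary i.i.d.\ entries, Theorem~\ref{thm:main} gives a short, computer-free formula for the generating function of \cite{BLP26}. As a check, expanding it to second order in the mean reproduces the functions $Z_1$ and $Z_2$ listed there. We make no claim of priority for the special case of \eqref{eq:gram} with i.i.d.\ entries of mean zero; compare \cite{Thesis}.
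\end{remark}

The second weight $d$ allows dependence between rows too. In the \emph{$r$-regular bipartite configuration model}, each of $n$ left and $n$ right vertices carries $r$ half-edges, and the left half-edges are matched to the right ones uniformly at random. Write $\#\lambda$ for the number of parts of $\lambda$.

\begin{theorem}\label{thm:conf}
In this model, let $M_{ij}$ be the number of edges between left vertex $i$ and right vertex $j$. Put $d_\lambda=(r)_{\#\lambda}$ and $c_\lambda=y^{\#\lambda}d_\lambda$. Then
\[
\E\det(M)^6=n!^2\sum_{b=0}^{nr}\frac{[t^ny^b]\,F(c,d;t)}{(nr)_b}.
\]
\end{theorem}

The method also reaches the eighth moment. Let $(y_1,\dots,y_4)\in(0,\infty)^4$ have density proportional to
\begin{equation}\label{eq:laguerre}
e^{-y_1-y_2-y_3-y_4}\prod_{i<j}(y_i-y_j)^4,
\end{equation}
and let $\sigma_j$ be the $j$-th elementary symmetric polynomial of the $y_i$.

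\begin{theorem}\label{thm:eight}
Let $1\le p\le n$. Let the rows of the $p\times n$ matrix $M$ be independent exchangeable vectors with finite eighth moments and a common singleton-free weight $c$ of order $8$. Then
\[
\E\det(MM^T)^4=\frac{n!\,p!\,(n-p)!}{N_8(n-p)}\,[t^n\omega^{n-p}]\,F_8(c+\omega g;t),
\]
where, with the expectation taken coefficientwise in $t$,
\begin{gather*}
F_8(c;t)=\frac{e^{c_8t}(1+c_{53}t)^{56}}{(1-c_{44}t)^{35}}\,
\E\left[\exp\left(c_{62}t\sigma_1+\frac{c_{422}t\sigma_2}{1-c_{44}t}\right)\Theta\sum_{m\ge0}\frac{(v\sigma_4)^m}{m!^2}\right],\\
\Theta=\prod_{i=1}^4(1+wy_i)^4\left(\big(1+w(\sigma_1-y_i)\big)^2+\frac{4w^3\sigma_4}{y_i}\right),\\
w=\frac{c_{332}t}{(1+c_{53}t)^2},\qquad
v=t\,\frac{1+2c_{44}t}{1-c_{44}t}\left(c_{2222}+\frac{3c_{422}^2t}{1-c_{44}t}\right).
\end{gather*}
\end{theorem}

Our last result extends the leading asymptotics of \cite{BLP,BLP26} from $p=n$ to every $p$.

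\begin{theorem}\label{thm:asym}
Fix a law with mean $\mu$, variance $1$, fourth cumulant $\kappa_4$, and finite sixth moment. If the $p\times n$ matrix $M$ has i.i.d.\ entries with this law, then, uniformly in $1\le p\le n$,
\[
\E\det(MM^T)^3=\frac{P_n}{P_{n-p}}\,(1+p\mu^2)^3\,e^{3\kappa_4p/n}\left(1+O(1/n)\right).
\]
\end{theorem}

\begin{remark}
Some symmetry assumption is needed for a formula of this kind. If the entries are independent, and $M_{ij}$ takes each of the values $\pm1$ with probability $\varepsilon a_{ij}/2$ and is otherwise $0$, then $\E\det(M)^6=\operatorname{per}(a_{ij})\,\varepsilon^n+O(\varepsilon^{n+1})$. So a formula for all independent entries would evaluate every permanent.

Propositions~\ref{prop:models} and~\ref{prop:wick} below give exact finite expressions for all even moments in our models. We do not obtain a closed form for $k=8$ with general weights, or for $k\ge10$.
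\end{remark}

\section{Preliminaries}
Throughout, $k$ is even. We use the permutation tables of \cite{NRR}, with the pairings of \cite{BLP} replaced by set partitions.

\begin{definition}
A \emph{partitioned table} is a $k\times n$ table whose rows $\pi_1,\dots,\pi_k$ are permutations of $[n]$, together with a set partition of $[k]$ for each column, such that the entries in each block are equal. Its sign is $\prod_a\sgn\pi_a$. Let $\lambda(i)$ be the type of the partition of column $i$. The blocks that hold the number $j$ also form a partition of $[k]$; let $\lambda'(j)$ be its type. We define
\begin{gather*}
W_n(c^1,\dots,c^n;d)=\sum_{\text{partitioned tables}}\ \prod_{a=1}^k\sgn\pi_a\prod_{i=1}^nc^i_{\lambda(i)}\prod_{j=1}^nd_{\lambda'(j)},\\
\Phi_k(c,d;t)=\sum_{n\ge0}\frac{t^n}{n!^2}\,W_n(c,\dots,c;d).
\end{gather*}
\end{definition}

The function $W_n$ is multilinear in $c^1,\dots,c^n$. It is symmetric in them because $k$ is even.

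\begin{proposition}\label{prop:models}
For every even $k$, the formulas of Theorems~\ref{thm:main} and~\ref{thm:conf} hold for $\E\det(MM^T)^{k/2}$, provided that the $k$-th moments are finite, $F$ is replaced by $\Phi_k$, and $P_{n-p}$ is replaced by $N_k(n-p)$.
\end{proposition}

\begin{proof}
For a square matrix,
\begin{equation}\label{eq:expand}
\det(M)^k=\sum_{\pi_1,\dots,\pi_k}\ \prod_a\sgn\pi_a\ \prod_i\prod_aM_{i,\pi_a(i)}.
\end{equation}
Suppose that the rows are independent exchangeable vectors. By Definition~\ref{def:weights}, $\E\prod_aM_{i,\pi_a(i)}$ is the sum of $c^i_{\type(Q)}$ over the partitions $Q$ on whose blocks $a\mapsto\pi_a(i)$ is constant. Hence $\E\det(M)^k=W_n(c^1,\dots,c^n;\one)$.

If $p<n$, append $n-p$ independent standard Gaussian rows. By Gram--Schmidt orthogonalization, conditionally on $M$ the new squared determinant has the law of $\det(MM^T)\chi^2_{n-p}\cdots\chi^2_1$, with independent chi-square factors. Therefore
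\[
N_k(n-p)\,\E\det(MM^T)^{k/2}=W_n(c^1,\dots,c^p,g,\dots,g;\one).
\]
Multilinearity and symmetry now give both formulas of Theorem~\ref{thm:main}.

For the configuration model, let $C_{ij}=\{a:\pi_a(i)=j\}$. The power $M_{ij}^{|C_{ij}|}$ in \eqref{eq:expand} is the sum of $(M_{ij})_{b_{ij}}$ over the set partitions of $C_{ij}$, where $b_{ij}$ is the number of blocks. Let $b=\sum_{ij}b_{ij}$. Any $b$ disjoint pairs of half-edges are all matched with probability $1/(nr)_b$, so
\[
\E\prod_{ij}(M_{ij})_{b_{ij}}=\frac{\prod_i(r)_{\#\lambda(i)}\prod_j(r)_{\#\lambda'(j)}}{(nr)_b}
\]
for $b\le nr$. The expectation is $0$ for $b>nr$. The variable $y$ records $b$.
\end{proof}

Next we write $\Phi_k$ as a Gaussian average with one commuting or anticommuting variable for each subset of $[k]$. This is a form of the Hubbard--Stratonovich transformation. Afanasiev \cite{Af} used such a representation to find asymptotics for characteristic polynomials of matrices with i.i.d.\ entries. Here we evaluate the average exactly.

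\begin{definition}
For nonempty $S\subseteq[k]$, take generators $x_S,\bar x_S$ with the parity of $|S|$. Take also odd generators $e_a,\bar e_a$ for $a\in[k]$. Odd elements anticommute and even elements are central. The bar extends to an involution that reverses products. Let $e_S$ be the product of the $e_a$, $a\in S$, in increasing order, so that $\bar e_S$ is the product of the $\bar e_a$ in decreasing order.

An \emph{$r$-form} is a sum $A=\sum_{|S|=r}A_Se_S$, and a \emph{dual $r$-form} is a sum $B=\sum_{|S|=r}\bar e_SB_S$. Here $A_S,B_S$ have the parity of $r$ and do not involve the $e_a,\bar e_a$. Thus all forms are even and commute. We put
\[
B\cdot A=\sum_SB_SA_S,\qquad X_r=\sum_{|S|=r}x_Se_S.
\]
For $r=k$ we write $\int A=A_{[k]}$ and $\int B=B_{[k]}$.

Averaging over $x_S$ is the linear map $\bar x_S^{\,a}x_S^bY\mapsto\delta_{ab}\,a!\,Y$, for $Y$ not involving $x_S,\bar x_S$. We write $\av{\,\cdot\,}_r$ for the average over all $x_S$ with $|S|=r$, and $\av{\,\cdot\,}$ for the average over all $x_S$.
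\end{definition}

For even $|S|$, this is the expectation for a standard complex Gaussian variable. For both parities Wick's rule holds. It says that the average of a product of even factors $b\bar x_S$ and $x_Sa$, with $a,b$ not involving the averaged variables, is a sum over the ways to match each barred factor to an unbarred factor with the same $S$. Each matched pair contributes $ba$.

If $\lambda$ has $n_r(\lambda)$ parts equal to $r$, define
\[
T_d=\sum_\lambda d_\lambda\int\prod_r\frac{X_r^{n_r(\lambda)}}{n_r(\lambda)!}.
\]

\begin{proposition}\label{prop:wick}
We have $W_n(c^1,\dots,c^n;d)=\av{\bar T_{c^1}\cdots\bar T_{c^n}T_d^n}$. With $t=s^2$,
\[
\Phi_k(c,d;t)=\av{\exp(s\bar T_c+sT_d)}.
\]
\end{proposition}

\begin{proof}
Note that $T_de_{[k]}=\sum_Pd_{\type(P)}\prod_{S\in P}x_Se_S$, summed over the set partitions of $[k]$. Take $n$ copies $e^{(i)}_a,\bar e^{(i)}_a$ of the generators $e_a,\bar e_a$, and apply Wick's rule to
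\[
\prod_{i=1}^n\bar e^{(i)}_{[k]}\bar T_{c^i}\ \prod_{j=1}^nT_de^{(j)}_{[k]}.
\]
A term consists of a partition for each $i$, a partition for each $j$, and a matching of equal blocks. Set $\pi_a(i)=j$ when the block containing $a$ at $i$ is matched to a block at $j$. This identifies the terms with the partitioned tables. A table contributes its product of weights times
\[
\prod_{a,i}\bar e_a^{(i)}e_a^{(\pi_a(i))}=\prod_a\sgn\pi_a\ \prod_i\bar e^{(i)}_{[k]}e^{(i)}_{[k]}.
\]
This proves the first claim. If $n\ne n'$, then $\langle\bar T_c^{\,n}T_d^{n'}\rangle=0$, because the blocks containing $1$ cannot be matched. The second claim follows.
\end{proof}

We use three standard Gaussian identities. Their signs are checked in Appendix~\ref{app}.

\begin{lemma}\label{lem:gauss}
Let $A$ be an $r$-form and $B$ a dual $r$-form, neither involving the variables being averaged. Let $\alpha,\alpha'$ be scalars. Assume that $A,B,\alpha,\alpha'$ are divisible by $s$.
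\begin{enumerate}
\item For $0\le r<k$, we have $\av{\exp\int(X_{k-r}A+\bar X_{k-r}B)}_{k-r}=\exp(B\cdot A)$.
\item If $r=k/2$, $\varepsilon=(-1)^r$, and $\Delta=1-\varepsilon\alpha\alpha'$, then
\begin{multline*}
\av{\exp\int\left(\tfrac\alpha2X_r^2+X_rA+\tfrac{\alpha'}2\bar X_r^2+\bar X_rB\right)}_r\\
=\Delta^{-\frac\varepsilon2\binom kr}\exp\frac{B\cdot A+\frac\varepsilon2\int(\alpha'A^2+\alpha B^2)}{\Delta}.
\end{multline*}
\item Regard $x=X_2$ as a vector of commuting variables. Let the matrix $1-K$ and the vectors $b,b'$ have even entries that are divisible by $s$ and do not involve $x,\bar x$. For polynomials $G,H$ with even coefficients,
\[
\av{e^{\bar x\cdot(1-K)x+\bar x\cdot b+b'\cdot x}H(\bar x)G(x)}_2
=\frac{e^{b'\cdot K^{-1}b}}{\det K}\av{H(\bar x+K^{-T}b')\,G(K^{-1}x+K^{-1}b)}_2.
\]
\end{enumerate}
\end{lemma}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:conf}}
Let $k=6$. By Proposition~\ref{prop:models}, it suffices to show that $\Phi_6=F$. Lemma~\ref{lem:gauss} removes $X_6,X_5,X_4,X_3$. This leaves a function of $X_1$ and $X_2$, which we reduce to moments of a Gaussian matrix with nonzero mean. Write
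\[
\theta_a=x_{\{a\}},\qquad \ell=X_1,\qquad x=X_2,\qquad L=\ell^2/2,\qquad z=\bar\ell\cdot\ell=\sum_a\bar\theta_a\theta_a.
\]

We use the following fact twice. If $\eta,\zeta$ are column vectors of odd elements and $w=\zeta^T\eta$, then $Q=\eta\zeta^T$ has commuting entries, $Q^2=wQ$, and $\tr Q=-w$. Hence
\begin{equation}\label{eq:rankone}
\tr Q^i=-w^i\quad(i\ge1),\qquad \det(1+yQ)=(1+yw)^{-1}.
\end{equation}

Identify $2$-forms with skew-symmetric matrices, so that $\Pf(x)=\int x^3/6$. After inverting $\Pf(x)$, put $\rho=\rho(x)=\frac12\theta^Tx^{-1}\theta$. There are only six $\theta_a$, so $\rho^4=0$. Define $G_{0,0}=1$ and $G_{m,j}(x)=\Pf(x)^m\rho^j$ for $m\ge1$. Let $\partial$ be the derivative with respect to $x$ in the direction $L$.

\begin{lemma}\label{lem:shift}
We have
\[
\Pf(x+\nu L)=\frac{\Pf(x)}{\sqrt{1-2\nu\rho}},\qquad
\rho(x+\nu L)=\frac{\rho}{1-2\nu\rho},\qquad
\partial^lG_{m,j}=\{m+2j\}_l\,G_{m,j+l}.
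\]
Each $G_{m,j}$ is a polynomial, homogeneous of degree $3m-j$ in $x$ and $2j$ in $\theta$. Moreover,
\begin{equation}\label{eq:top}
\int x^2\ell^2=4\Pf(x)\rho,\qquad \int x\ell^4=12\Pf(x)\rho^2,\qquad \int\ell^6=120\Pf(x)\rho^3.
\end{equation}
\end{lemma}

\begin{proof}
The matrix of $L$ is $-\theta\theta^T$. By \eqref{eq:rankone} with $\eta=x^{-1}\theta$ and $\zeta=\theta$, we get $\det(x+\nu L)=\det(x)/(1-2\nu\rho)$. Taking the square root that equals $\Pf(x)$ at $\nu=0$ gives the first identity. Its logarithmic derivative in $\nu$ gives the second. Thus
\[
G_{m,j}(x+\nu L)=G_{m,j}(x)(1-2\nu\rho)^{-m/2-j},
\]
which gives the third. In particular, $G_{m,j}=\partial^j\Pf(x)^m/\{m\}_j$ is a polynomial of the stated degrees. For \eqref{eq:top}, compare powers of $\nu$ in
\[
\tfrac16\int(x+\nu\ell^2/2)^3=\Pf(x)\left(1+\nu\rho+\tfrac32\nu^2\rho^2+\tfrac52\nu^3\rho^3\right).\qedhere
\]
\end{proof}

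\begin{lemma}\label{lem:norm}
For every power series $\phi$, we have $\av{\phi(z)}=\cL[\phi]$. For $m\ge1$ and $0\le j\le3$,
\[
\av{\phi(z)\,\bar G_{m,j}G_{m,j}}=\frac{P_m\tau_j}{\{m\}_j}\,\cL[z^{2j}\phi].
\]
\end{lemma}

\begin{proof}
Let $M$ be an $m\times m$ matrix with i.i.d.\ $N(\mu,1)$ entries, and let $c$ be the weight of its rows. By \eqref{eq:top}, $T_c=\Pf(x)e^{\mu^2\rho}$. This involves only $X_1$ and $X_2$, so in Proposition~\ref{prop:wick} we may replace $T_\one$ by $\Pf(x)e^\rho$. The degrees in $\theta$ and $\bar\theta$ must agree, so
\[
\E\det(M)^6=\sum_{j=0}^3\frac{(m\mu)^{2j}}{j!^2}\av{\bar G_{m,j}G_{m,j}}.
\]
On the other hand, rotating on both sides turns the mean of $M$ into a matrix whose only nonzero entry is $m\mu$. So $\det(M)^2$ has the law of $\chi_m^2(\delta)\chi^2_{m-1}\cdots\chi_1^2$, where the factors are independent and the first has noncentrality $\delta=m^2\mu^2$. The third moment of that factor is
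\[
m(m+2)(m+4)+3(m+2)(m+4)\delta+3(m+4)\delta^2+\delta^3.
\]
Hence $\E\det(M)^6=P_m\sum_j\binom3j\delta^j/\{m\}_j$. Comparing coefficients gives
\[
\av{\bar G_{m,j}G_{m,j}}=\frac{P_m}{\{m\}_j}\,j!^2\binom3j=\frac{P_m}{\{m\}_j}\,\tau_j\,(6)_{2j}.
\]
Finally, $z^i=i!\sum_{|S|=i}\prod_{a\in S}\bar\theta_a\theta_a$. Checking on monomials, we find $\av{z^iY}_1=(6-2j)_i\av{Y}_1$ whenever $Y$ has degree $2j$ in each of $\theta$ and $\bar\theta$. Both claims follow, since $(6)_{2j}(6-2j)_i=(6)_{2j+i}$.
\end{proof}

Let $\iota$ be the even derivation with $\iota e_a=-\bar\theta_a$ that kills all other generators. Then
\begin{equation}\label{eq:adjoint}
\iota\ell=z,\qquad (B\bar\ell)\cdot A=B\cdot\iota A
\end{equation}
for a dual $r$-form $B$ and an $(r+1)$-form $A$. Indeed, if $a\notin S$ and $e_ae_S=\pm e_{S\cup\{a\}}$, then the pair $(a,S)$ contributes $\pm\bar\theta_aB_SA_{S\cup\{a\}}$ to each side, with this same sign. Let $D=\ell\iota$. This is a derivation that preserves the degree of a form.

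\begin{lemma}\label{lem:kernel}
Let $K=q_1-\gamma D$, acting on $2$-forms, and let $\xi=2\gamma^2/(q_1q_3)$. Then
\[
KL=q_3L,\qquad K^T\bar L=q_3\bar L,\qquad \det K=q_1^{21}q_2^{-7}q_3,
\]
and
\[
G_{m,j}(K^{-1}x)=q_1^{-4m-j}q_2^{m+2j}\;G_{m,j}\big(x+\xi(\bar L\cdot x)L\big).
\]
\end{lemma}

\begin{proof}
Define $N$ on $2$-forms by $Nx=(\bar L\cdot x)L$. By \eqref{eq:adjoint}, we have $\bar L\cdot x=\iota^2x/2$ and $D\ell=z\ell$. On $2$-forms it follows that
\[
DL=2zL,\qquad \bar L\cdot Dx=2z\,\bar L\cdot x,\qquad D^2=zD+4N,\qquad DN=2zN,\qquad N^2=\tfrac12z^2N.
\]
The first two relations give the first two claims.

On the span of the $e_a$, the matrix of $D$ is $R=\theta\bar\theta^T$. By \eqref{eq:rankone}, $\tr e^{yR}=7-e^{yz}$. So the trace of $e^{yD}$ on $2$-forms is
\[
\tfrac12\left((\tr e^{yR})^2-\tr e^{2yR}\right)=21-7e^{yz}+e^{2yz}.
\]
Thus $\tr f(D)=21f(0)-7f(z)+f(2z)$ for every power series $f$. Taking $f(u)=\log(q_1-\gamma u)$ gives the determinant.

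Now put $y=\gamma/q_2$, so that $1+yz=q_1/q_2$. Let $\Gamma$ be the algebra automorphism with $\Gamma e_a=e_a+yDe_a$ that fixes all other generators. Since $D^2(e_ae_b)=zD(e_ae_b)+2(De_a)(De_b)$, it acts on $2$-forms as $1+yD+2y^2N$. The relations above give
\[
K\Gamma=q_1+(yq_2-\gamma)D+2y^2(q_1-2q_2-2\gamma z)N=q_1(1-2y^2N).
\]
As $q_2^2-\gamma^2z^2=q_1q_3$, the inverse of $1-2y^2N$ is $1+\xi N$. Therefore
\begin{equation}\label{eq:factor}
K^{-1}=q_1^{-1}\,\Gamma\,(1+\xi N).
\end{equation}
We have $\Gamma\ell=(q_1/q_2)\ell$. By \eqref{eq:rankone}, $\Gamma$ multiplies $6$-forms by $\det(1+yR)=q_2/q_1$. Hence
\[
\Pf(\Gamma x+\nu L)=\frac{q_2}{q_1}\,\Pf\Big(x+\nu\,\frac{q_2^2}{q_1^2}L\Big).
\]
Raise this to the power $m$ and compare coefficients of $\nu^j$. This gives $G_{m,j}(\Gamma x)=(q_2/q_1)^{m+2j}G_{m,j}(x)$. The last claim follows from \eqref{eq:factor}, because $G_{m,j}$ has degree $3m-j$ in $x$.
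\end{proof}

\begin{proposition}
For all weights $c,d$ of order $6$, we have $\Phi_6(c,d;t)=F(c,d;t)$.
\end{proposition}

\begin{proof}
Put $A_d=d_{321}x\ell+d_{3111}\ell^3/6$, and define $A_c$ in the same way. By \eqref{eq:top},
\begin{align*}
T_d={}&\int\left(d_6X_6+d_{51}X_5\ell+X_4(d_{42}x+d_{411}L)+\tfrac12d_{33}X_3^2+X_3A_d\right)\\
&+\Pf(x)\left(d_{222}+d_{2211}\rho+\tfrac12d_{21111}\rho^2+\tfrac16d_{111111}\rho^3\right),\\
\tfrac12\int A_d^2={}&\Pf(x)\left(2d_{321}^2\rho+2d_{321}d_{3111}\rho^2+\tfrac53d_{3111}^2\rho^3\right).
\end{align*}
Start from Proposition~\ref{prop:wick}. Apply part 1 of Lemma~\ref{lem:gauss} to $X_6,X_5,X_4$, and part 2 to $X_3$. The result is
\[
\Phi_6=(1+c_{33}d_{33}t)^{10}\av{e^{J}\exp\big(s\,\overline{\Pf(x)}\,u_c(\bar\rho)\big)\exp\big(s\Pf(x)\,u_d(\rho)\big)},
\]
where
\[
J=c_6d_6t+c_{51}d_{51}tz+t\,(c_{42}\bar x+c_{411}\bar L)\cdot(d_{42}x+d_{411}L)+\beta\,\bar A_c\cdot A_d.
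\]
By \eqref{eq:adjoint}, we have $\bar L\cdot L=z^2/2$ and
\[
\bar A_c\cdot A_d=c_{321}d_{321}\,\bar x\cdot(z+D)x+c_{321}d_{3111}z\,\bar x\cdot L+c_{3111}d_{321}z\,\bar L\cdot x+\tfrac16c_{3111}d_{3111}z^3.
\]
Therefore
\[
J=h-\tfrac12q_3\nu_c\nu_dz^2+\bar x\cdot(1-K)x+q_3\nu_d\,\bar x\cdot L+q_3\nu_c\,\bar L\cdot x.
\]

Next apply part 3 of Lemma~\ref{lem:gauss}, coefficientwise in $s$, with $b=q_3\nu_dL$ and $b'=q_3\nu_c\bar L$. By Lemma~\ref{lem:kernel}, the shifts are $K^{-1}b=\nu_dL$ and $K^{-T}b'=\nu_c\bar L$, and $b'\cdot K^{-1}b=\frac12q_3\nu_c\nu_dz^2$. By Lemma~\ref{lem:shift}, the shift by $\nu_dL$ turns $\Pf(x)u_d(\rho)$ into $\Pf(x)U_d(\rho)$, and likewise on the barred side. Expanding the two exponentials, we find that $\Phi_6/(1+c_{33}d_{33}t)^{10}$ equals
\begin{equation}\label{eq:sum}
\sum_{m,j,m',j'}\frac{s^{m+m'}}{m!\,m'!}\av{\frac{e^hq_2^7}{q_1^{21}q_3}\left([\rho^{j'}]U_c^{m'}\right)\left([\rho^j]U_d^m\right)\bar G_{m',j'}\;G_{m,j}(K^{-1}x)}.
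\end{equation}

Every monomial in $z$ or in an entry of $K^{-1}$ has equal degrees in $\theta$ and $\bar\theta$. So a term of \eqref{eq:sum} vanishes unless $j=j'$. Comparing the degrees in $x$ and $\bar x$ then forces $m=m'$. The term $m=0$ gives the term $S_0$ of $F$.

For $m\ge1$, Lemma~\ref{lem:kernel} and Taylor's formula give
\[
G_{m,j}(K^{-1}x)=q_1^{-4m-j}q_2^{m+2j}\sum_{l=0}^{3-j}\frac{\xi^l}{l!}\,(\bar L\cdot x)^l\,\partial^lG_{m,j}(x).
\]
Gaussian integration by parts says that $\av{H(\bar x)\,x_S\,G(x)}_2=\av{(\partial H/\partial\bar x_S)\,G(x)}_2$. So each factor $\bar L\cdot x$ differentiates $\bar G_{m,j}$ in the direction $\bar L$. By Lemma~\ref{lem:shift},
\[
\av{\bar G_{m,j}\,G_{m,j}(K^{-1}x)}_2=q_1^{-4m-j}q_2^{m+2j}\sum_{l=0}^{3-j}\frac{\xi^l}{l!}\,\{m+2j\}_l^2\av{\bar G_{m,j+l}G_{m,j+l}}_2.
\]
Insert this into \eqref{eq:sum} and apply Lemma~\ref{lem:norm}. Since $\{m\}_{j+l}=\{m\}_j\{m+2j\}_l$, the result is the series $F$ of Definition~\ref{def:F}.
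\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:conf}.

\section{Generalization to the eighth moment}
We use polar coordinates for complex skew-symmetric matrices \cite[Chapter III]{Hua}, in the following form. Every complex $2$-form in even dimension can be brought by a unitary change of basis to $\sum_i\sqrt{y_i}\,\omega_i$, where $\omega_i=e_{2i-1}e_{2i}$ and $y_i\ge0$. If the dimension is $8$ and the coefficients of the form are independent standard complex Gaussians, then the unordered $y_i$ have the density \eqref{eq:laguerre}.

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
By Proposition~\ref{prop:models}, it suffices to prove that $\Phi_8(c,\one;t)=F_8(c;t)$ for singleton-free $c$. With $x=X_2$, $\Pf(x)=\int x^4/24$, and $Q=\frac12\int X_3^2x$, we have
\[
T_c=\int\left(c_8X_8+c_{62}X_6x+c_{53}X_5X_3+\tfrac12c_{44}X_4^2+\tfrac12c_{422}X_4x^2\right)+c_{332}Q+c_{2222}\Pf(x).
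\]
Since $\bar T_c$ does not involve $\bar X_1$, we may delete the terms containing $X_1$ from $T_\one$. Apply part 1 of Lemma~\ref{lem:gauss} to $X_8,X_6,X_5$, and part 2 to $X_4$. With $\Delta=1-c_{44}t$, and using $\frac12\int(x^2/2)^2=3\Pf(x)$, we get
\[
\Phi_8=\frac{e^{c_8t}}{\Delta^{35}}\av{\exp\left(c_{62}t\,\bar x\cdot x+\frac{c_{422}t}{\Delta}\,\frac{\bar x^2}2\cdot\frac{x^2}2+a\Pf(x)+a'\,\overline{\Pf(x)}\right)Y}_2,
\]
where
\begin{gather*}
a=s\left(1+\frac{3c_{44}t}{\Delta}\right),\qquad a'=s\left(c_{2222}+\frac{3c_{422}^2t}{\Delta}\right),\\
Y=\av{\exp\left(c_{53}t\,\bar X_3\cdot X_3+sc_{332}\bar Q+sQ\right)}_3.
\end{gather*}
Note that $aa'=v$. From now on, regard $x$ as a complex Gaussian $2$-form.

To compute $Y$, write $\exp(c_{53}t\,\bar X_3\cdot X_3)=\prod_{|S|=3}(1+c_{53}t\,\bar x_Sx_S)$. A contributing monomial of $\bar Q^jQ^j$ uses $2j$ of the $56$ sets $S$, and each remaining set gives a factor $1+c_{53}t$. So
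\[
Y=(1+c_{53}t)^{56}\sum_j\frac{w^j}{j!^2}\av{\bar Q^jQ^j}_3.
\]
A unitary change of the $56$ variables preserves the average, by Wick's rule, and brings $Q$ to the form $\sum_{i=1}^{28}s_i\zeta_{2i-1}\zeta_{2i}$ with $s_i\ge0$. The last sum is then $\prod_i(1+ws_i^2)$. Up to a signed permutation of its rows, the matrix of $Q$ is the matrix $H$ of multiplication by $x$ from $\Lambda^3\mathbb C^8$ to $\Lambda^5\mathbb C^8$. The product therefore equals $\det(1+wH^*H)^{1/2}$.

This determinant is unitarily invariant, so we may take $x=\sum_i\sqrt{y_i}\,\omega_i$. Then $H$ splits into blocks with mutually orthogonal domains and images. Let $\{i,j,l,m\}=\{1,2,3,4\}$.
\begin{itemize}
\item There are eight basis vectors with one index from each of the pairs $j,l,m$. Each is multiplied by $\sqrt{y_i}\,\omega_i$. Together they contribute $(1+wy_i)^8$ to the determinant.
\item For each of the two indices $b$ in the pair $i$, the span of $e_b\omega_j,e_b\omega_l,e_b\omega_m$ is mapped to the span of $e_b\omega_l\omega_m,e_b\omega_j\omega_m,e_b\omega_j\omega_l$ by
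\[
C=\begin{pmatrix}0&\sqrt{y_m}&\sqrt{y_l}\\ \sqrt{y_m}&0&\sqrt{y_j}\\ \sqrt{y_l}&\sqrt{y_j}&0\end{pmatrix}.
\]
Here $\det(1+wC^2)=(1+w(y_j+y_l+y_m))^2+4w^3y_jy_ly_m$.
\end{itemize}
These blocks account for all $4(8+6)=56$ dimensions. Hence $Y=(1+c_{53}t)^{56}\,\Theta$.

Finally, $\bar x\cdot x=\sigma_1$, $\frac{\bar x^2}2\cdot\frac{x^2}2=\sigma_2$, and $|\Pf(x)|^2=\sigma_4$. Multiplying $x$ by a complex number of modulus one preserves its law and the $y_i$. Averaging over this phase replaces $\exp(a\Pf(x)+a'\overline{\Pf(x)})$ by $\sum_m(v\sigma_4)^m/m!^2$. This gives $F_8$.
\end{proof}

\section{Asymptotics}
\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Take $c_\lambda=\prod_i\kappa_{\lambda_i}$ and $d=\one$. Replacing $c$ by $c+\omega g$ in Definition~\ref{def:F} only adds $\omega(1-2\nu_c\rho)^{-1/2}$ to $U_c$. Extracting $\omega^{n-p}$ in \eqref{eq:gram} and writing $m=n-b$, we obtain
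\begin{equation}\label{eq:finite}
\frac{P_{n-p}}{P_n}\,\E\det(MM^T)^3=\sum_{b=0}^p\frac{(p)_b}{(n)_b}\left(\prod_{i=m+1}^n\frac{i}{(i+2)(i+4)}\right)[t^b]H_b(t).
\end{equation}
Here $H_b=\cL[E_mS_m']$, where
\[
E_m=(1+c_{33}t)^{10}e^hq_1^{-21-4m}q_2^{7+m}q_3^{-1},
\]
and $S'_m$ is $S_m$ with $U_c^m$ replaced by $V_b=U_c^{p-b}(1-2\nu_c\rho)^{-(n-p)/2}$.

We work modulo $z^7$ and $\rho^4$, and all estimates are coefficientwise in $z$ and $\rho$. For a small fixed $\delta>0$, all the factors are analytic in $|t|\le\delta$. Let $|t|=\delta b/n$, so that $t=0$ when $b=0$. Write $O_b(A)$ for a quantity bounded by $C^{b+1}A$, where $C$ depends only on the law. Put $\Pi=(1+p\mu^2)^3$. We claim that
\begin{equation}\label{eq:claim}
H_b(t)=\Pi\left(e^{3\kappa_4nt}+O_b(1/n+b/p)\right).
\end{equation}

Since $q_i=1+O(t)$ and $nt=O(b)$, we have
\[
E_m=O_b(1),\qquad E_m|_{z=0}=e^{3\kappa_4nt}+O_b(1/n).
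\]
If $\mu=0$, then $S_m'=1$ and $E_m$ does not involve $z$, so \eqref{eq:claim} follows. If $m=0$, then $b=p=n$ and \eqref{eq:claim} is immediate.

Suppose that $\mu\ne0$ and $m\ge1$, so that $\Pi$ has order $p^3$. We have $U_c=e^{\mu^2\rho}+O(t\rho)$, $U_d=e^\rho+O(t\rho)$, $\nu_c=O(t)$, $\gamma=O(t)$, and $1/m\le(b+1)/n$. In particular, $\log V_b=p\mu^2\rho+O(b\rho)$. Hence
\begin{gather*}
[\rho^j]V_b=\frac{(p\mu^2)^j}{j!}+O_b(bp^{j-1}),\qquad
\frac{[\rho^j]U_d^m}{\{m\}_j}=\frac1{j!}+O_b(1/n),\\
\{m+2j\}_l\,\gamma^{2l}=O_b(1).
\end{gather*}
Consider the $(j,l)$ term of $E_mS'_m$. A contribution with a power of $z$ above $z^{2j}$ vanishes at $t=0$, and it survives $\cL$ only if $j\le2$. These contributions therefore total $O_b(bp^2)$. The others have $l=0$. Since $\tau_j(6)_{2j}/j!^2=\binom3j$, they total
\[
e^{3\kappa_4nt}\sum_{j=0}^3\binom3j(p\mu^2)^j+O_b(p^3/n+bp^2).
\]
This proves \eqref{eq:claim}.

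Cauchy's estimate on the circle $|t|=\delta b/n$, or evaluation at $0$ when $b=0$, now gives
\[
[t^b]H_b=\frac{\Pi\,n^b}{b!}\left((3\kappa_4)^b+O_b(1/n+b/p)\right).
\]
The product over $i$ in \eqref{eq:finite} is $n^{-b}(1+O_b(1/n))$. For $b^2\le n$ this follows by taking logarithms, and for $b^2>n$ it follows from the upper bound $1/(n)_b\le(e/n)^b$. Similarly, $(p)_b/(n)_b=(p/n)^b+O_b(1/n)$, and this ratio is at most $p/n$ when $b\ge1$. So the $b$-th term of \eqref{eq:finite} is
\[
\frac{\Pi}{b!}\left((3\kappa_4p/n)^b+O_b(1/n)\right).
\]
The errors sum to $O(\Pi/n)$. The omitted terms $b>p$ of the exponential series total $O(1/n)$, because $(p/n)^b\le b/n$ for such $b$. Since $e^{3\kappa_4p/n}$ is bounded away from $0$, the theorem follows.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:gauss}}\label{app}
Define $\eta_S=\pm1$ by $e_Se_{S^c}=\eta_Se_{[k]}$. Then
\[
\int X_{k-r}A=\sum_{|S|=r}\eta_S\,x_{S^c}A_S,\qquad \int\bar X_{k-r}B=\sum_{|S|=r}\eta_S\,B_S\bar x_{S^c}.
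\]
Wick's rule gives $\av{e^{b\bar x_S+x_Sa}}=e^{ba}$, which proves part 1.

For part 2, the average factors over the $\frac12\binom kr$ pairs $\{S,S^c\}$. Fix one pair and put
\[
u=x_S,\quad v=\eta_Sx_{S^c},\quad A_u=A_S,\quad A_v=\eta_SA_{S^c},\quad B_u=B_S,\quad B_v=\eta_SB_{S^c}.
\]
Since $\eta_{S^c}=\varepsilon\eta_S$, this pair contributes $A_vA_u$ to $\frac12\int A^2$ and $B_uB_v$ to $\frac12\int B^2$. Its contribution to the exponent on the left side is
\[
v(\alpha u+A_u)+A_vu+(\alpha'\bar u+B_u)\bar v+\bar uB_v.
\]
Averaging the exponential over $v$ gives
\[
\exp\left(B_uA_u+\alpha\alpha'\bar uu+\bar u\phi+\psi u\right),\qquad \phi=\alpha'A_u+B_v,\quad \psi=\alpha B_u+A_v.
\]
The average of this over $u$ is $\Delta^{-\varepsilon}\exp(B_uA_u+\phi\psi/\Delta)$. For even $r$ this is the usual complex Gaussian integral. For odd $r$, expanding gives $e^{B_uA_u}(1+\alpha\alpha'+\phi\psi)$, which is the same because $(\phi\psi)^2=0$. Part 2 follows from
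\[
\Delta B_uA_u+\phi\psi=B_uA_u+B_vA_v+\varepsilon\left(\alpha'A_vA_u+\alpha B_uB_v\right).
\]

When $G=H=1$, part 3 is the usual complex Gaussian integral. It is an identity of power series in the entries of $1-K$, $b$, and $b'$, so it holds over any commutative $\mathbb Q$-algebra of coefficients. For $H=e^{\bar x\cdot a}$ and $G=e^{a'\cdot x}$, both sides therefore equal
\[
\frac{\exp\left((b'+a')\cdot K^{-1}(b+a)\right)}{\det K}.
\]
Comparing coefficients in $a$ and $a'$ gives the identity for all polynomials.\qed

\begin{thebibliography}{9}
\bibitem{Af} Ie.~Afanasiev, \emph{On the correlation functions of the characteristic polynomials of non-Hermitian random matrices with independent entries}, arXiv:1902.09390.
\bibitem{B4} D.~Beck, \emph{On the fourth moment of a random determinant}, arXiv:2207.09311.
\bibitem{Thesis} D.~Beck, \emph{Random polytopes}, doctoral thesis, Charles University, Prague, 2025.
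\bibitem{BLP} D.~Beck, Z.~Lv, and A.~Potechin, \emph{The sixth moment of random determinants}, arXiv:2206.11356.
\bibitem{BLP25} D.~Beck, Z.~Lv, and A.~Potechin, \emph{Analysing the moments of the determinant of a random matrix via analytic combinatorics of permutation tables}, arXiv:2507.03651.
\bibitem{BLP26} D.~Beck, Z.~Lv, and A.~Potechin, \emph{The sixth moment of random determinants for arbitrarily distributed random entries}, arXiv:2607.26857.
\bibitem{Dembo} A.~Dembo, \emph{On random determinants}, Quart. Appl. Math. 47 (1989), 185--195.
\bibitem{Hua} L.~K.~Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, American Mathematical Society, 1963.
\bibitem{NRR} H.~Nyquist, S.~O.~Rice, and J.~Riordan, \emph{The distribution of random determinants}, Quart. Appl. Math. 12 (1954), 97--104.
\end{thebibliography}
\end{document}
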